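\documentclass{amsart}
\usepackage{amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fol}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Polar foliations on symmetric spaces and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Radeschi that polar foliations
on simply connected, non-negatively curved symmetric spaces are isoparametric.
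It uses equifocality, the Jacobi equation and Liouville's theorem, and needs
neither a decomposition of the foliation nor a lift to Hilbert space. We also
give a short proof of their theorem on ancient solutions of the mean curvature
flow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mean curvature of the leaves of a polar foliation. A
singular Riemannian foliation $\fol$ on a complete Riemannian manifold $M$ is
{\it polar} if through every point there passes a {\it section}: a complete,
totally geodesic, immersed submanifold which meets every leaf, always
orthogonally. Leaves of maximal dimension are called {\it regular}.

Following Heintze, Liu and Olmos \cite{HLO}, a submanifold $L$ is
{\it isoparametric} if it has flat normal bundle, each $\exp(\nu_pL)$ is totally
geodesic near $p$, and the locally defined parallel submanifolds close to $L$
have parallel mean curvature vector. A {\it parallel submanifold} is obtained by
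exponentiating a parallel normal field, and a foliation is {\it isoparametric}
if it consists of the parallel submanifolds of an isoparametric submanifold. For
a polar foliation on a simply connected manifold, all of these requirements are
automatic except the one on the mean curvature (see Section~\ref{SS:structure}).
Our main purpose is to give a simple proof of the following result.

\begin{theorem}[Liu--Radeschi {\cite[Theorem 1.1]{LR}}]\label{T:main}
If $M$ is a simply connected symmetric space of non-negative curvature, then all
polar foliations on $M$ are isoparametric.
\end{theorem}

The proof in \cite{LR} starts from Lytchak's theorem \cite{Lyt14}, which
decomposes the foliation into trivial factors, factors with flat sections, and
factors with spherical sections. For flat sections it quotes \cite{HLO}, where
the leaves are lifted to a Hilbert space as in \cite{TT} and studied through
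regularized traces. For spherical sections it uses the periodicity of horizontal
geodesics and an index count to show that the Jacobian of the end-point map is a
trigonometric polynomial determined by its zeros. Wiesendorf \cite{Wie} has
since proved that the factors of the last kind have rank one.

A second proof, for compact $M$, is contained in the work of Lin, Mendes and
Radeschi \cite[Theorem B]{LMR}, who show that every manifold submetry from a
compact normal homogeneous space has basic mean curvature. They express the mean
curvature through the focal distances, again by means of the
infinite-dimensional theory of \cite{TT,HLO}.

The proof below is finite-dimensional and has no cases. Along a horizontal
geodesic, the Jacobian of the end-point map extends to an entire function $f$ of
time, and $f'(0)$ records the mean curvature. Non-negative curvature forces the
zeros of $f$ to be real, and its argument in the upper half plane to be linear
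up to a bounded error. By equifocality the real zeros do not change along a
leaf, and Liouville's theorem then shows that $f$ does not change either. The
only results we quote about foliations are general facts that involve no
curvature assumption.

The idea of recovering $f$ from its zeros is taken from the spherical case
\cite[Proposition 4.7]{LR}, and the possibility of a connection with complex
analysis is raised among the open questions of \cite{LMR}. The complex zeros of
such determinants are Koike's complex focal radii \cite{Koi}. That a quotient of
Jacobi matrices has definite imaginary part in the upper half plane is familiar
from the work of Lempert and Sz\H{o}ke \cite{LS}, and recovering a function of
bounded argument from its real zeros and poles is a classical technique (cf.\
\cite[Chapter VII]{Lev}).

Liu and Radeschi apply Theorem~\ref{T:main} to the mean curvature flow (MCF),
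extending results of Liu and Terng \cite{LT} for spheres. A solution of MCF is
{\it ancient} if it is defined for all negative times. We also prove their
theorem on this flow \cite[Theorem 1.3]{LR}, in a form which needs the strict
curvature inequality only for uniqueness.

\begin{theorem}\label{T:MCF}
Let $\fol$ be a polar foliation on a complete simply connected manifold $M$.
Suppose that $\fol$ is isoparametric, and that $\Ric_M(x)\geq\Ric_\Sigma(x)$
whenever $x$ is tangent to a section $\Sigma$ at a regular point. Then:
\begin{enumerate}
\item Every regular leaf is the initial value of an ancient solution $L_t$ of
MCF, consisting of regular leaves.
\item If $M/\fol$ is compact, then $L_t$ converges in $M/\fol$ to a minimal
regular leaf as $t\to-\infty$.
\item If the inequality is strict for $x\neq0$, then at most one regular leaf
is minimal.
\end{enumerate}
\end{theorem}

The hypotheses hold for all the foliations in Theorem~\ref{T:main}. As in
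\cite{LR}, the proof rests on the Riccati equation. We apply it to the mean
curvature vector instead of the volume of the leaves. In this way non-compact
leaves need no separate treatment, and the estimates of \cite{AR} near singular
leaves are not required. The splitting theorems of \cite{LR} are neither used
nor reproved here.

Section~\ref{sec:Pre} recalls the standard facts we need.
Section~\ref{sec:main} contains the proof of Theorem~\ref{T:main}, and
Section~\ref{sec:MCF}, which is independent of it, contains the proof of
Theorem~\ref{T:MCF}.

\section{Preliminaries}\label{sec:Pre}

Throughout, $\fol$ is a polar foliation on a complete Riemannian manifold $M$,
its regular leaves have dimension $n$, and $H$ is their mean curvature vector
field. We assume $n\geq1$, since both theorems are trivial for $n=0$.

\subsection{Structure of polar foliations}\label{SS:structure}

Let $L$ be a regular leaf. For a normal field $X$ along an open subset of $L$,
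the {\it end-point map} is $\phi_X(p)=\exp_pX_p$. We use the following facts.

\begin{enumerate}
\item[(F1)] The normal space $\nu_pL$ is the tangent space of the section
through $p$. The bundle $\nu L$ is flat, and a normal field is parallel exactly
when it is basic, that is, projectable to local quotients
(\cite{Ale}, \cite[Section 1]{AT08}).
\item[(F2)] ({\it Equifocality.}) Each point of $L$ has a connected
neighbourhood $P\subseteq L$ such that, for every parallel normal field $X$
along $P$, the map $\phi_X$ has constant rank and $\phi_X(P)$ is an open subset
of a leaf (\cite{Ale}, \cite[Theorem 1.5]{AT08}). The rank is therefore the
dimension of that leaf.
\item[(F3)] If $M$ is simply connected, then all leaves are closed and the
regular leaves have trivial holonomy (\cite{AT06}, \cite{Lyt10}). The leaves of
$\fol$ are then exactly the sets $\phi_X(L)$, with $X$ a parallel normal field
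along $L$ (\cite[Corollary 1.6]{AT08}).
\end{enumerate}

By (F2), the local parallel submanifolds close to $L$ are open subsets of
regular leaves. So for simply connected $M$, these facts say that $\fol$ is
isoparametric if and only if $H$ is parallel along every regular leaf.

\subsection{Holonomy Jacobi fields}\label{SS:holonomy}

Let $X$ be a parallel normal field near $p\in L$. The geodesic
$\gamma(t)=\exp_ptX_p$ lies in the section $\Sigma$ through $p$. Let $\V_t$ be
the normal space of $\Sigma$ at $\gamma(t)$, so that $\V_0=T_pL$. As $\Sigma$ is
totally geodesic, $T\Sigma$ is parallel along $\gamma$ and invariant under the
self-adjoint operator $R^M(\cdot,\gamma')\gamma'$. Hence the same holds for
$\V$. We write $R(t)$ for the restriction of this operator to $\V_t$.

Since $X$ is parallel, $Sv=\nabla_vX$ defines a symmetric endomorphism of
$T_pL$, the negative of the shape operator. For $v\in T_pL$, the Jacobi field
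$J(t)=d_p\phi_{tX}(v)$ has $J(0)=v$ and $J'(0)=Sv$, so it stays in $\V$. In a
parallel orthonormal frame of $\V$, the matrix $Y(t)$ of
$d_p\phi_{tX}\colon\V_0\to\V_t$ therefore solves
\begin{equation}\label{E:Jacobi}
Y''+RY=0,\qquad Y(0)=I,\qquad Y'(0)=S.
\end{equation}
Its determinant $f=\det Y$ satisfies
\begin{equation}\label{E:H}
f(0)=1,\qquad f'(0)=\tr S=-\langle H_p,X_p\rangle.
\end{equation}

\section{Mean curvature of polar foliations on symmetric spaces}
\label{sec:main}

In a symmetric space of non-negative curvature, the matrix $R$ in
\eqref{E:Jacobi} is constant and positive semidefinite. Accordingly, let $R$ and
$S$ be any real symmetric $n\times n$ matrices with $R\geq0$. The solution $Y$
of \eqref{E:Jacobi} extends holomorphically to $\CC$, and we call $f=\det Y$ the
{\it Jacobi determinant} of $(R,S)$. It is an entire function with
$f(\bar z)=\overline{f(z)}$, and it depends continuously on $(R,S)$, uniformly
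on compact subsets of $\CC$. Write $\CC_\pm=\{z\mid\pm\im z>0\}$.

\begin{lemma}\label{L:argument}
All zeros of $f$ are real. Moreover, if $\sigma=\tr\sqrt R$, then
$e^{i\sigma z}f(z)$ has a bounded continuous argument on $\CC_+$.
\end{lemma}

\begin{proof}
After an orthogonal change of basis,
$R=\diag(\lambda_1^2,\dots,\lambda_n^2)$ with $\lambda_j\geq0$. For $z\in\CC_+$
put
\[
d_j(z)=\frac{\sin\lambda_jz}{\lambda_j},\qquad
k_j(z)=\lambda_j\cot\lambda_jz,
\]
to be read as $z$ and $1/z$ if $\lambda_j=0$. Then
\[
e^{i\lambda_jz}d_j(z)\in\CC_+,\qquad k_j(z)\in\CC_-.
\]
This is clear if $\lambda_j=0$. Otherwise $w=e^{2i\lambda_jz}$ has $|w|<1$, so
$1-w$ and $\frac{1+w}{1-w}$ have positive real part, and the two numbers in
question are $\frac{i}{2\lambda_j}(1-w)$ and $-i\lambda_j\frac{1+w}{1-w}$.

With $D=\diag(d_j)$ and $K=\diag(k_j)$, the solution of \eqref{E:Jacobi} is
\[
Y=\diag(\cos\lambda_jz)+DS=D\,(K+S).
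\]
The eigenvalues $\mu_1(z),\dots,\mu_n(z)$ of $K+S$ lie in $\CC_-$. Indeed, if
$v\in\CC^n$ is a unit eigenvector with eigenvalue $\mu$, then $v^*Sv$ is real,
and so $\im\mu=\sum_j|v_j|^2\im k_j<0$. Thus
\[
e^{i\sigma z}f(z)=\prod_{j=1}^n e^{i\lambda_jz}d_j(z)\cdot\prod_{j=1}^n\mu_j(z)
\]
is a product of $n$ numbers in $\CC_+$ and $n$ numbers in $\CC_-$. In particular
$f$ has no zero in $\CC_+$, and by conjugation none in $\CC_-$. The sum of the
principal arguments of the $2n$ factors lies in $(-n\pi,n\pi)$. It is continuous
in $z$, because the unordered list of eigenvalues of a matrix is continuous.
\end{proof}

\begin{proposition}\label{P:rigid}
Let $f_p$ be the Jacobi determinants of pairs $(R_p,S_p)$ as above, depending
continuously on a point $p$ of a connected space. If the set of real zeros of
$f_p$ is independent of $p$, then so is $f_p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:argument}, all the $f_p$ have the same discrete set of zeros in
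$\CC$. The order of a zero is $\frac1{2\pi i}\oint f_p'/f_p$, taken over a fixed
small circle. This integer is continuous in $p$, hence constant. For any $p$ and
$q$, the quotient $f_p/f_q$ is therefore entire and has no zeros, so
\[
f_p/f_q=e^g,\qquad g\text{ entire},\qquad g(0)=0.
\]
On $\RR$ the continuous function $\im g$ takes values in $\pi\ZZ$, so it
vanishes there.

Let $a=\tr\sqrt{R_p}-\tr\sqrt{R_q}$. Then $a\re z+\im g(z)$ is a continuous
argument of $e^{iaz}f_p(z)/f_q(z)$. Two continuous arguments of a function on
$\CC_+$ differ by a constant, so by Lemma~\ref{L:argument} this one is bounded
on $\CC_+$, and by continuity on $\RR$. On $\RR$ it equals $az$, so $a=0$. Hence
$\im g$ is bounded on $\CC_+\cup\RR$, and on all of $\CC$ because
$g(\bar z)=\overline{g(z)}$. By Liouville's theorem $e^{ig}$ is constant. Thus
$g=0$ and $f_p=f_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
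Let $P$ be a neighbourhood in a regular leaf as in (F2), small enough to carry
an orthonormal tangent frame and a parallel normal frame. Let $X$ be a parallel
normal field along $P$. Since the curvature tensor of $M$ is parallel and the
sectional curvature is non-negative, Section~\ref{SS:holonomy} shows that
$f_p(t)=\det d_p\phi_{tX}$ is the Jacobi determinant of a pair $(R_p,S_p)$ with
$R_p\geq 0$, depending continuously on $p\in P$.

For real $t$, we have $f_p(t)=0$ exactly when $d_p\phi_{tX}$ has rank less than
$n$. By (F2), this condition is independent of $p$. By
Proposition~\ref{P:rigid}, $f_p$ is independent of $p$, and by \eqref{E:H} so is
$\langle H_p,X_p\rangle$. As $X$ was arbitrary, $H$ is parallel along every
regular leaf. By Section~\ref{SS:structure}, $\fol$ is isoparametric.
\end{proof}

\begin{remark}
Simple connectivity enters only in the last sentence. Thus $H$ is parallel along
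the regular leaves, closed or not, of any polar foliation on a complete locally
symmetric space of non-negative curvature. The sign of the curvature cannot be
dropped from Proposition~\ref{P:rigid}: for $n=1$, $R=-1$ and $S=s\in(-1,1)$,
the determinants $\cosh z+s\sinh z$ are distinct, although none of them has a
real zero.
\end{remark}

\section{Minimal leaves and mean curvature flow}\label{sec:MCF}

In this section $(M,\fol)$ is as in Theorem~\ref{T:MCF}, and
$\pi\colon M\to M/\fol$ is the projection. By (F3) the leaves are closed, hence
equidistant, and $M/\fol$ is a metric space whose closed balls are compact. Also
by (F3), the regular leaves form an open subset $B\subseteq M/\fol$ which is a
Riemannian manifold, and over which $\pi$ is a Riemannian submersion. By (F1),
$H$ projects to a smooth vector field $H_*$ on $B$.

A shortest geodesic from a regular point $p$ to a regular leaf realizes the
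distance between the two leaves. It is therefore horizontal, and its interior
contains no focal point of the leaf through $p$. By (F2) it meets only regular
leaves. In particular, any two points of $B$ are joined by a geodesic in $B$.

Let $\gamma$ be a horizontal geodesic meeting only regular leaves, and let $Y$
and $f$ be as in Section~\ref{SS:holonomy}. By (F2), $Y(t)$ is invertible, and
$S(t)=Y'Y^{-1}$ is the negative of the shape operator of the leaf through
$\gamma(t)$ in the direction $\gamma'(t)$. Hence
\[
h:=\langle H,\gamma'\rangle=-\tr S=-(\log f)'.
\]
Equation \eqref{E:Jacobi} gives $S'+S^2+R=0$, and taking traces we get
\begin{equation}\label{E:monotone}
h'=\tr S^2+\tr R\ \geq\ \tfrac1nh^2+\Ric_M(\gamma')-\Ric_\Sigma(\gamma')
\ \geq\ \tfrac1nh^2 .
\end{equation}
Since $\pi\circ\gamma$ is a geodesic, it follows that
\begin{equation}\label{E:monotone2}
\langle\nabla_xH_*,x\rangle\geq\tfrac1n\langle H_*,x\rangle^2
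\qquad\text{for all }x\in TB.
\end{equation}

\begin{lemma}\label{L:closed}
For every $C\geq0$, the set $B_C=\{y\in B\mid |H_*(y)|\leq C\}$ is closed in
$M/\fol$.
\end{lemma}

\begin{proof}
Let $y_j\in B_C$ converge to $y\in M/\fol$. It suffices to show that the leaf
$y$ is regular. Fix a regular point $p$, and let $\exp_ptx_j$, $t\in[0,1]$, be a
shortest geodesic from $p$ to the leaf $y_j$. After passing to a subsequence,
$x_j$ converges to a horizontal vector $x$, and $\exp_px$ lies in the leaf $y$.
Let $f_j,h_j$ be the functions belonging to $\exp_ptx_j$, and let $f$ be the
determinant belonging to $\exp_ptx$. By \eqref{E:monotone}, $h_j$ is
non-decreasing, so
\[
-\log f_j(1)=\int_0^1h_j(t)\,dt\leq h_j(1)\leq C|x_j|.
\]
In the limit, $f(1)\geq e^{-C|x|}>0$. By (F2), the leaf $y$ has dimension $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MCF}]
(1) Let $y(s)$, $s\geq0$, be a maximal integral curve of $-H_*$ in $B$, and let
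$u(s)=|H_*(y(s))|^2$. By \eqref{E:monotone2},
\begin{equation}\label{E:decay}
u'=-2\langle\nabla_{H_*}H_*,H_*\rangle\leq-\tfrac2nu^2.
\end{equation}
So $y$ stays in $B_C$ and has speed at most $C$, where $C=|H_*(y(0))|$. By
Lemma~\ref{L:closed}, on a bounded time interval it stays in a compact subset of
$B$. It is therefore defined for all $s\geq0$. The integral curves of $-H$
starting on the leaf $y(0)$ are the horizontal lifts of $y$, which exist for all
$s\geq0$ because $M$ is complete. They carry the leaf $y(0)$ diffeomorphically
onto the leaf $y(s)$. Thus $L_t=\pi^{-1}(y(-t))$ solves MCF for all $t\leq0$.

(2) If $M/\fol$ is compact then so is $B_C$, and $y(s)$ has an accumulation
point $y_\infty\in B$ as $s\to\infty$. By \eqref{E:decay} we have $u\to0$, so
$H_*(y_\infty)=0$. By \eqref{E:monotone}, $\langle H_*,c'\rangle\geq0$ along
every geodesic $c$ in $B$ issuing from $y_\infty$. Hence the distance from
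$y(s)$ to $y_\infty$ is non-increasing whenever $y(s)$ lies in a normal ball
around $y_\infty$. Since $y$ enters every such ball, $y(s)\to y_\infty$.

(3) Two distinct zeros of $H_*$ would be joined by a geodesic in $B$. Along its
horizontal lift, $h$ would vanish at both ends and be strictly increasing by
\eqref{E:monotone}, which is impossible.
\end{proof}

\end{document}
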